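# The exact cost of adaptation in rare and weak detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kipnis found the detection boundary for sparse mixtures of P-values with log-chisquared tails, and showed that Higher Criticism and Berk–Jones attain it. That theorem determines the necessary signal strength up to a factor $n^{o(1)}$. We remove the tail assumption and determine the minimax signal strength up to a factor 2. When the P-values have nonincreasing densities, we find the exact limiting minimax power, at every sparsity level. One explicit statistic attains these bounds. Higher Criticism and Berk–Jones miss the optimal rate by a factor of order at least $\sqrt{\log n}/\log\log n$, even within Kipnis's model.

## 1. Introduction

### 1.1 The problem and the known results

We observe independent P-values $p_1,\dots,p_n\in(0,1]$. Under the null $P_0$ they are uniform. Under an alternative $F=(F_1,\dots,F_n)$, the distribution function of $p_i$ is
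$$F_i(t)=(1-\varepsilon)t+\varepsilon Q_i(t).$$
A statistic is *powerful* if some thresholds make the sum of the two error probabilities tend to 0. It is *powerless* if this sum tends to 1 for all thresholds. A P-value is *super-uniform* if $P(p\le t)\le t$ for all $t$.

In the Rare Moderate Departures (RMD) model of Kipnis [11], $\varepsilon=n^{-\beta}$ with $1/2<\beta<1$, and there are $\rho,\sigma>0$ such that, for every $q>\rho$,
$$\max_i\Big|\frac{\log Q_i(n^{-q})}{\log n}+\gamma(q)\Big|\to0,\qquad \gamma(q)=\frac{(\sqrt q-\sqrt\rho)_+^2}{\sigma^2}.\tag{1}$$
Put $\Gamma(q)=(1+q)/2-\beta-\gamma(q)$. The boundary $\rho^*=\rho^*(\beta,\sigma)$ is characterized by the fact that $\max_{[0,1]}\Gamma$ has the sign of $\rho-\rho^*$.

The main result of [11] has two parts. For $\rho<\rho^*$, under additional conditions on the likelihood ratios, all tests are powerless. For $\rho>\rho^*$, the statistics
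$$\mathrm{HC}=\max_{i\le\gamma_0n}\frac{\sqrt n\,(i/n-p_{(i)})}{\sqrt{p_{(i)}(1-p_{(i)})}},\qquad \mathrm{BJ}=-\log\min_i\min(\pi_i,1-\pi_i)$$
are powerful. Here $\gamma_0\in(0,1/2)$ is fixed and $\pi_i=P(\mathrm{Beta}(i,n-i+1)\le p_{(i)})$.

The strongest related results I know are of three kinds.

* **Boundaries at the level of exponents.** These were found for normal mixtures in [9, 7, 3], and for mixtures with regular likelihood-ratio asymptotics in [4, 13, 5, 12].
* **Finer results in particular models.** Ditzhaus and Janssen [6] and Ditzhaus [5] showed that HC and its relatives have no power against certain boundary alternatives, where the likelihood ratio test has nontrivial power. Porter and Stewart [14] made higher-order power comparisons in specific parametric mixtures.
* **Rates for monotone alternatives.** Acharya, Jafarpour, Orlitsky and Suresh [1] considered i.i.d. samples from a monotone distribution. They showed that not knowing the alternative costs a factor of order $\sqrt{\log n}$ in sample size. Wei, Wainwright and Guntuboyina [17] found the corresponding rate for the Gaussian monotone cone. Both results hold up to constants.

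### 1.2 Results

Let $\mathcal A(\varepsilon)$ be the class of all alternatives above, with arbitrary $Q_1,\dots,Q_n$. Let $\mathcal C(\varepsilon)$ be the subclass in which every $Q_i$ is concave, that is, has a nonincreasing density. Both classes increase with $\varepsilon$.

Let $G$ be the least concave majorant of $\bar F=n^{-1}\sum_iF_i$ on $[0,1]$, and let $g=G'$. We measure signal strength by
$$D(F)=4n\,d_H^2(g,1),\qquad d_H^2(f,g)=\int_0^1(\sqrt f-\sqrt g)^2 .$$
For an i.i.d. concave alternative, $g$ is the density itself. In that case the likelihood ratio test that knows $F$ is powerful exactly when $D\to\infty$.

Define
$$J(u)=\int_0^u\frac{e^y-1}{y}\,dy,\qquad \kappa=\min_{u>0}\frac{4J(u)}{u^2}\approx3.571 .$$
The function $J(u)/u^2=\sum_{j\ge1}u^{j-2}/(j\cdot j!)$ is strictly convex and tends to infinity at both ends. Write $a^2$ for its minimizer, so that $a\approx1.579$.

Put $t(s)=e^s/(1+e^s)$, $L=2\log(n\varepsilon)$ and $W=[-\log n,\log(n\varepsilon^2)]$. The interval $W$ has length $L$. Our statistic $S$ is defined by
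$$Z(s)=\frac{\#\{i:p_i\le t(s)\}-nt(s)}{\sqrt{nt(s)(1-t(s))}},\qquad T=\int_We^{aZ(s)-a^2/2}\,ds,\qquad S=\frac{T-L}{a^2\sqrt{\kappa L}} .$$

**Theorem 1.** Let $\varepsilon=\varepsilon_n\in(0,1]$ satisfy $n\varepsilon\to\infty$. Fix $\lambda>0$ and $\alpha\in(0,1)$, and put $z=\Phi^{-1}(1-\alpha)$.

**(a)** Under $P_0$, $S\to N(0,1)$ in law. The test $\{S>z\}$ has asymptotic level at most $\alpha$ for all independent super-uniform P-values.

**(b)** This test satisfies
$$\liminf_n\ \inf_{F\in\mathcal C(\varepsilon),\ D(F)\ge\lambda\sqrt L}P_F(S>z)\ \ge\ \Phi(\sqrt\kappa\,\lambda-z).$$

**(c)** No test does better. If $\limsup E_0\chi_n\le\alpha$, then
$$\limsup_n\ \inf_{F\in\mathcal C(\varepsilon),\ D(F)\ge\lambda\sqrt L}E_F\chi_n\ \le\ \Phi(\sqrt\kappa\,\lambda-z),$$
even when the infimum is restricted to i.i.d. alternatives.

**(d)** If $n\varepsilon^2\le1$, then with no assumption on the $Q_i$,
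$$\liminf_n\ \inf_{F\in\mathcal A(\varepsilon),\ D(F)\ge\lambda\sqrt L}P_F(S>z)\ \ge\ \Phi(\tfrac12\sqrt\kappa\,\lambda-z).$$

**Theorem 2.** Let $\varepsilon=n^{-\beta}$ with $0\le\beta<1$, and let $d_n=o(\log n/\log\log n)$. There are i.i.d. alternatives in $\mathcal C(\varepsilon)$, with $D\ge d_n$ for large $n$, against which HC and BJ are both powerless.

Let $S^*$ denote $S$ computed with $\varepsilon=n^{-1/2}$. It involves no unknown parameter.

**Theorem 3.** Consider the RMD model, assuming only (1).

**(a)** If $\rho>\rho^*$, then $D\ge n^\delta$ for some $\delta>0$ and all large $n$, and $S^*$ is powerful.

**(b)** If $\rho<\rho^*$, the power of any test is at most its size over independent super-uniform P-values, plus $o(1)$.

**(c)** If $\rho=\rho^*>0$, then:

1. $S^*$ is powerful whenever $D/\sqrt{\log n}\to\infty$.
2. For any $d_n=o(\sqrt{\log n})$ and any tests $\chi_n$, some RMD alternative with $D\ge d_n$ for large $n$ has $E_F\chi_n\le E_0\chi_n+o(1)$.
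3. For any $d_n=o(\log n/\log\log n)$, HC and BJ are powerless against some RMD alternative with $D\ge d_n$ for large $n$.

**What is new.** The rate $\sqrt{\log n}$ for monotone alternatives is due to [1, 17]. Theorem 1 gives the exact constant, the exact limiting power, the dependence on sparsity, and a test attaining them. It allows non-identical coordinates, and part (d) drops monotonicity. Theorem 2 shows that HC and BJ are not rate-optimal.

Theorem 3(a,b) recovers the boundary of [11] from the tail condition alone. Under that condition some restriction on the tests is necessary, because discretizing the $Q_i$ preserves (1) and makes detection trivial. Theorem 3(c) determines the minimax rate on the boundary, which [11] does not treat.

I do not determine the exact constant over $\mathcal A(\varepsilon)$: parts (c) and (d) of Theorem 1 leave a factor 2. The power statements also assume that the null component of the mixture is exactly uniform, as in the basic model of [11].

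**Sources of ideas.** Exponential averaging in place of maximization appears in Andrews and Ploberger [2], and for sparse mixtures in Walther [16]. Sparse priors on geometric scales appear in [17]. The main new tool is Lemma 1, which makes the upper and lower constants agree.

## 2. A sharp integral inequality

The derivative of $J(u)/u^2$ is $(e^u-1-2J(u))/u^3$. Hence $e^u-1\ge2J(u)\ge\kappa u^2/2$ for $u\ge a^2$, with equality at $a^2$. Define
$$\Psi(u)=\begin{cases}e^u-1,&0\le u\le a^2,\\ \kappa u^2/2,&u\ge a^2,\end{cases}\qquad \tilde J(u)=\int_0^u\frac{\Psi(y)}y\,dy .$$
Then $\Psi(u)\le e^u-1$ and $\Psi(u)=O(u+u^2)$. The function $\Psi(u)/u$ is continuous and nondecreasing, so $\tilde J$ is convex and $C^1$. Also $\tilde J(u)\ge\kappa u^2/4$, with equality for $u\ge a^2$.

**Lemma 1.** Let $H$ be bounded and nondecreasing on $[0,\infty)$, with $H(0)=0$ and least concave majorant $\hat H$. For $c>0$, put
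$$V=\int_c^\infty\Psi\big(H(x)/\sqrt x\big)\,\frac{dx}x .$$

(i) If $H$ is concave, then $V+2\tilde J(H(c)/\sqrt c)\ge\kappa\int_c^\infty H'(x)^2dx$.

(ii) In general, $V\ge\frac\kappa2\int_c^\infty\hat H'(x)^2dx$.

*Proof.* (i) Replace $H$ on $[0,c]$ by its chord, which preserves concavity. Put $x=e^s$ and $u(s)=H(x)/\sqrt x$. The left side of (i) equals $\int_{\mathbb R}\Psi(u)\,ds$.

We have $u'=\sqrt xH'-u/2$ and $0\le xH'\le H$. Hence $|u'|\le u/2$, and both $u$ and $u'$ decay exponentially at $\pm\infty$. The measure
$$d\mu=\tfrac14u\,ds-du'=-\sqrt x\,dH'$$
is nonnegative.

Let $\varphi(u)=4\tilde J(u)/u$. This function is nondecreasing, it satisfies $\varphi(u)\ge\kappa u$, and $u\varphi+u^2\varphi'=4\Psi$. Two integrations by parts give
$$\kappa\int_0^\infty H'^2dx=\kappa\int u\,d\mu\le\int\varphi(u)\,d\mu=\int\Big(\tfrac14u\varphi(u)+\varphi'(u)u'^2\Big)ds\le\int\Psi(u)\,ds .$$

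(ii) Take finite sets increasing to a dense subset of $(0,\infty)$. Let $H_k$ be the least nonnegative concave function on $[0,\infty)$ that majorizes $H$ on the $k$-th set. Then $H_k\uparrow\hat H$, so $H_k'\to\hat H'$ almost everywhere. By Fatou's lemma, it suffices to prove the bound with $H_k$ in place of $\hat H$.

The function $H_k$ is a polygon, eventually constant, with vertices $(x_0,y_0)=(0,0)$ and $(x_j,y_j)$, where $y_j=H(x_j)$. Since $H$ and $\Psi$ are nondecreasing,
$$\Psi(H(x)/\sqrt x)\ge\sum_{j:\,c<x_j\le x}\big[\Psi(y_j/\sqrt x)-\Psi(y_{j-1}/\sqrt x)\big].$$
Integrating gives
$$V\ge2\sum_{x_j>c}\big[\tilde J(y_j/\sqrt{x_j})-\tilde J(y_{j-1}/\sqrt{x_j})\big].$$
Terms with $y_j=0$ can be ignored. By convexity of $\tilde J$, each other bracket is at least
$$\Big(1-\frac{y_{j-1}}{y_j}\Big)\tilde J\Big(\frac{y_j}{\sqrt{x_j}}\Big)\ge\frac\kappa4(y_j-y_{j-1})\frac{y_j}{x_j}\ge\frac\kappa4\,\frac{(y_j-y_{j-1})^2}{x_j-x_{j-1}} .$$
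The last step uses concavity of $H_k$. Summing over $j$ proves (ii). ∎

## 3. The fluctuations of the statistic

Put
$$\omega=L^{1/4},\qquad\eta=e^{-\omega/2},\qquad B=(\log L)^2 .$$
Let $W'$ be $W$ with an interval of length $\omega$ removed from each end. A quantity is *negligible* if it is uniformly $O(L^{-j})$ for every $j$. In particular, $\eta$ is negligible. Note also that $\omega B^2=o(\sqrt L)$.

Let $h_s(p)=e^{-s/2}$ for $p\le t(s)$, and $h_s(p)=-e^{s/2}$ otherwise. Then $Z(s)=n^{-1/2}\sum_ih_s(p_i)$ and $\int_0^1h_s=0$. We have $|h_s|\le\sqrt n$ for $s\in W$, and $|h_s|\le\eta\sqrt n$ for $s\in W'$.

Put $K(x)=e^{-|x|/2}$. Checking the three ranges of $p$ gives
$$h_sh_{s'}=K(s-s')+e^{-s'/2}h_s-e^{s/2}h_{s'}\qquad(s\le s').\tag2$$

We treat two settings together.

* *Concave setting:* $F\in\mathcal C(\varepsilon)$. This includes the null. Put $r(s)=0$ and $\theta=1$.
* *Sparse setting:* $F\in\mathcal A(\varepsilon)$ and $n\varepsilon^2\le1$. Put $r(s)=\varepsilon\sqrt n\,e^{s/2}$ and $\theta=1/2$.

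In both settings, $r\le1$ on $W$ and $r\le\eta$ on $W'$. Let $b_i(s)=E_Fh_s(p_i)$ and $m(s)=E_FZ(s)$. Then $b_i\ge-r/\sqrt n$, and hence $m\ge-r$. By (2),
$$\operatorname{Var}Z(s)\le1+|m(s)|\qquad(s\in W).\tag3$$

**Lemma 2.** Suppose $m\le B$ on $W$, and put $Y(s)=\exp\{a(Z(s)-m(s))-a^2/2\}$.

(i) $S':=\big(\int_{W'}Y-L\big)/(a^2\sqrt{\kappa L})$ converges in law to $N(0,1)$.

(ii) If $w\ge0$ is deterministic, $M=\int_{W'}w$, and $\sup_{W'}w=o(M)$, then $M^{-1}\int_{W'}wY\to1$ in probability.

*Proof.* On $W'$ we have
$$n^{-1}\sum_ib_i^2\le\eta\,n^{-1/2}\sum_i|b_i|\le\eta(m+2r),$$
which is negligible. By (2) and Cauchy–Schwarz, $\operatorname{Cov}(Z(s),Z(s'))-K(s-s')$ is therefore negligible for $s,s'\in W'$.

Fix $j$ and take $s_1,\dots,s_j\in W'$. The variables $X_i=an^{-1/2}\sum_l(h_{s_l}(p_i)-b_i(s_l))$ are independent, centered, and bounded by $2aj\eta$. Hence $\log Ee^{X_i}=(\frac12+O(\eta))\operatorname{Var}X_i$. Summing over $i$ gives
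$$E\prod_{l=1}^jY(s_l)=\prod_{l<l'}\big(1+R(s_l-s_{l'})\big)+\text{negligible},\qquad R=e^{a^2K}-1 .$$
The function $R$ is bounded and nonnegative, and
$$\int_{\mathbb R}R=4J(a^2)=\kappa a^4.\tag4$$

Expand the product as a sum over graphs on $\{1,\dots,j\}$, and group the graphs by their connected components (the Mayer expansion). By the moment–cumulant relation, the joint cumulant of $Y(s_1),\dots,Y(s_j)$ is
$$\sum_{\text{connected graphs}}\ \prod_{\text{edges }ll'}R(s_l-s_{l'})+\text{negligible}.$$
Each product is at most a constant times the product over a spanning tree. So the $j$-th cumulant of $\int_{W'}Y$ is $O(L)$. The mean is $L-2\omega+o(1)$, and the variance is $(\kappa a^4+o(1))L$ by (4). Thus all cumulants of $S'$ converge to those of $N(0,1)$, which proves (i).

The same moment formula shows that $\int_{W'}wY$ has mean $(1+o(1))M$ and variance $O(M\sup_{W'}w)$. This proves (ii). ∎

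**Proof of Theorem 1(a).** Under $P_0$ we have $m=0$. For $s\in W$, the summands of $Z(s)$ are centered and bounded by 1, so $E_0e^{aZ(s)}=O(1)$. Hence $W\setminus W'$ contributes $O_P(\omega)$ to $T$, and $S=S'+o_P(1)$. The super-uniform case follows because $S$ is nonincreasing in each $p_i$. ∎

## 4. Proof of Theorem 1(b) and (d)

Take any sequence of alternatives with $D\ge\lambda\sqrt L$, in either setting. We must show that $\liminf P_F(S>z)\ge\Phi(\theta\sqrt\kappa\lambda-z)$.

**Change of variables.** Write $x=e^s$, so that $t=x/(1+x)$. With $\bar Q=n^{-1}\sum_iQ_i$, put
$$A(x)=\sqrt x\,m(s)=\sqrt n(1+x)(\bar F(t)-t)=\varepsilon\sqrt n\,\big((1+x)\bar Q(t)-x\big).$$
Let $A^*(x)=\sup_{0\le y\le x}A(y)$ and $v(s)=A^*(x)/\sqrt x$.

The order-preserving map $\Delta\mapsto(1+x)\Delta(x/(1+x))$ sends $c_0(1-t)+c_1t$ to $c_0+c_1x$. It therefore matches the affine majorants of $\sqrt n(\bar F-t)$ on $[0,1]$ with the affine majorants of $A$ that have nonnegative slope. These are exactly the affine majorants of $A^*$. So the least concave majorant of $A^*$ is
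$$\hat A(x)=\sqrt n(1+x)(G(t)-t).$$

In the concave setting, $A=A^*=\hat A$. In general, $A\le\varepsilon\sqrt n$ and $A(x)+\varepsilon\sqrt n\,x$ is nondecreasing. Let $s_+=\log(n\varepsilon^2)$ be the right end of $W$. In both settings we obtain
$$v-r\le m\le v,\qquad0\le v(s)\le e^{(s_+-s)/2}.\tag5$$
By passing to subsequences, we may assume that one of the following two cases holds for all $n$.

**Case 1: $m(s_0)>B$ for some $s_0\in W$.** By (5), $[s_0,s_0+1]\subset W$ for large $n$. Since $A^*$ is nondecreasing, $m\ge e^{-1/2}B-1\ge B/2$ on this interval.

The variable $\bar Z=\int_{s_0}^{s_0+1}Z$ therefore has mean $\bar m\ge B/2$. By (3), its variance is at most $1+\bar m$. So $\bar Z\ge B/4$ with probability tending to 1. On that event, Jensen's inequality gives $T\ge e^{aB/4-a^2/2}$, which exceeds every power of $L$ for large $n$. Hence $P_F(S>z)\to1$.

**Case 2: $m\le B$ on $W$.** By (5), $v(s)\le2B$ for all $s\ge-\log n$. So $A^*$ is bounded everywhere by the concave function $2B\sqrt{x+1/n}$. Consequently
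$$0\le x\hat A'(x)\le\hat A(x)\le\min(3B\sqrt x,\sqrt n)\qquad(x\ge1/n).\tag6$$

We first compare $D$ with $\mathcal E=\int_{1/n}^\infty\hat A'^2dx$. We have $\sqrt n(g-1)=(1+x)\hat A'-\hat A$ and $dt=dx/(1+x)^2$. For $1/n\le x_1<x_2\le\infty$, it follows that
$$n\int_{x_1<x<x_2}(g-1)^2dt=\int_{x_1}^{x_2}\hat A'^2dx-\Big[\frac{\hat A^2}{1+x}\Big]_{x_1}^{x_2}\le\int_{x_1}^{x_2}\hat A'^2dx+9B^2.\tag7$$
Split the integral defining $D$ into three ranges.

* For $x\le1/n$, use $(\sqrt g-1)^2\le g+1$. By (6) at $x=1/n$, the contribution is $O(B)$.
* For $1/n<x\le n\eta^2$, (6) gives $g\ge1-3B\eta$. So $4(\sqrt g-1)^2\le(1+o(1))(g-1)^2$. By (7), the contribution is at most $(1+o(1))(\mathcal E+9B^2)$.
* For $x>n\eta^2$, use $(\sqrt g-1)^2\le(g-1)^2$. By (6), $\int_{n\eta^2}^\infty\hat A'^2\le9B^2\omega+1$. By (7), the contribution is $O(\omega B^2)$.

Therefore $\mathcal E\ge(\lambda-o(1))\sqrt L$.

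Now put $w=\Psi(av)$. Then $w=O(B^2)$ on $W$, and $\int_{s_+}^\infty w=O(1)$ by (5). Apply Lemma 1 with $H=aA^*$ and $c=1/n$, using part (i) in the concave setting and part (ii) in the sparse setting. This gives
$$M:=\int_{W'}w\ \ge\ \theta\kappa a^2\mathcal E-O(\omega B^2)\ \ge\ (\theta\kappa a^2\lambda-o(1))\sqrt L .$$

On $W'$, (5) gives $e^{am}\ge e^{-a\eta}e^{av}\ge e^{-a\eta}(1+w)$. Hence
$$T\ge e^{-a\eta}\Big(\int_{W'}Y+\int_{W'}wY\Big).$$
Since $\eta L\to0$, Lemma 2 yields $S\ge S'+\theta\sqrt\kappa\,\lambda-o_P(1)$, where $S'\to N(0,1)$ in law. ∎

## 5. Proof of Theorem 1(c)

**A family of alternatives.** For a positive measure $\mu$ on $W'$ of mass at most $L$, put
$$f_\mu=1+n^{-1/2}\int h_s\,d\mu(s).$$
This function is nonincreasing and integrates to 1. It satisfies
$$f_\mu\ge1-L\eta\varepsilon,\qquad\|f_\mu-1\|_\infty\le L\eta.\tag8$$
So, for large $n$, i.i.d. sampling from $f_\mu$ is an alternative in $\mathcal C(\varepsilon)$.

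Write $\langle\mu,\mu'\rangle=\iint K(s-s')\,d\mu(s)\,d\mu'(s')$. By (2) and (8),
$$\int f_\mu f_{\mu'}=1+\frac{\langle\mu,\mu'\rangle}n,\qquad D=(1+o(1))\langle\mu,\mu\rangle,\qquad m=K*\mu.\tag9$$

**The prior.** Let $I\subset W'$ be an interval of length $\ell$, and let $N\le L/a$ be an integer with $\ell/N>\omega$. Divide $I$ into $N$ equal blocks, and remove a piece of length $\omega$ from the right end of each. Choose $s_j$ uniformly in what remains of block $j$, independently over $j$. Put $\mu=a\sum_j\delta_{s_j}$. Every such $\mu$ has $D\ge(1-o(1))a^2N$.

Let $\Lambda=E_\mu\prod_if_\mu(p_i)$, and let $\mu'$ be an independent copy of $\mu$. Points in different blocks are at least $\omega$ apart. So (9) and (4) give
$$E_0\Lambda^2\le Ee^{\langle\mu,\mu'\rangle}\le e^{a^2N^2\eta}\Big(1+\frac{\kappa a^4}{\ell/N-\omega}\Big)^N\le\exp\Big(\frac{\kappa a^4N}{\ell/N-\omega}+o(1)\Big).\tag{10}$$

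**Approximating the likelihood ratio.** Fix $\lambda'>\lambda$ and put $\tau=\sqrt\kappa\lambda'$. Take $I=W'$ and $N=\lceil\lambda'\sqrt L/a^2\rceil$. For large $n$, the prior is supported on alternatives with $D\ge\lambda\sqrt L$. By (10), $\limsup E_0\Lambda^2\le e^{\tau^2}$.

Apply part (b) with separation constants increasing to $\lambda'$. This gives
$$\liminf E_0[\Lambda\mathbf 1\{S>y\}]\ge\Phi(\tau-y)\quad\text{for every }y\in\mathbb R.\tag{11}$$

Let $\xi\sim N(0,1)$, $e_\tau(y)=e^{\tau y-\tau^2/2}$, and $\psi=\min(e_\tau,C)$ for a constant $C>0$. The function $\psi$ is bounded, continuous and nondecreasing. Integrating (11) against $d\psi(y)$ and using Fatou's lemma gives
$$\liminf E_0[\Lambda\psi(S)]\ge E\psi(\xi+\tau)=E[e_\tau(\xi)\psi(\xi)].$$
By part (a), $E_0\psi(S)^2\to E\psi(\xi)^2$. Since $Ee_\tau(\xi)^2=e^{\tau^2}$, expanding the square gives
$$\limsup E_0(\Lambda-\psi(S))^2\le E(e_\tau(\xi)-\psi(\xi))^2=:\delta_C^2,$$
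and $\delta_C\to0$ as $C\to\infty$.

**Conclusion.** Put $c=e_\tau(z)$. Any test satisfies $\chi_n\psi(S)\le c\chi_n+(\psi(S)-c)_+$. Hence
$$\limsup E_0[\chi_n\Lambda]\le\delta_C+c\alpha+E(e_\tau(\xi)-c)_+=\delta_C+\Phi(\tau-z).$$
The minimum power is at most the average power $E_0[\chi_n\Lambda]$. Let $C\to\infty$, and then let $\lambda'\downarrow\lambda$. ∎

## 6. Proof of Theorem 2

Put $\nu=\log\log n$. We use two published facts about $P_0$.

* There are constants $c_n\sim2\nu$ such that $\sqrt{2\nu}\,\mathrm{HC}-c_n$ converges in law to a Gumbel distribution (Eicker [8], Jaeschke [10]; see [15, §16.1]).
* For $y>0$, $P_0\big(e^{-\mathrm{BJ}}<y/(2\nu\log n)\big)\to1-e^{-2y}$ [13, Theorem 4.1].

Both limit laws are continuous. It therefore suffices to couple the alternative with the null so that HC changes by $o_P(\nu^{-1/2})$ and BJ changes by $o_P(1)$.

**The alternative.** For fixed $q_*\in(2\beta-1,1]$ and $\ell=o(\log n)$, the interval
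$$I=[-q_*\log n+\omega,\ -q_*\log n+\omega+\ell]\tag{12}$$
lies in $W'$ for large $n$.

We may assume $d_n\to\infty$. Choose $\delta_n\to0$ so slowly that $\delta_n^3\log n/\nu\ge d_n$. Put $\ell=\delta_n\log n$ and $b=\delta_n/\sqrt\nu$, and let $\mu$ be $b$ times Lebesgue measure on $I$. By (9), the alternative $f_\mu$ has
$$D=(4+o(1))b^2\ell\ge2d_n,\qquad0\le m\le4b\ \text{ on }\mathbb R .$$

**The coupling.** Let $F$ be the distribution function of $f_\mu$. The variables $U_i=F(p_i)$ are i.i.d. uniform. For $p=p_{(i)}$ and $u=U_{(i)}=F(p)$, the bound on $m$ and (8) give, uniformly,
$$0\le u-p\le4b\sqrt{\frac{p(1-p)}n},\qquad\frac up=1+O(L\eta),\qquad\frac{1-u}{1-p}=1+O(L\eta).\tag{13}$$

**Higher Criticism.** Write $i/n-p=(i/n-u)+(u-p)$ and use (13). Taking maxima over $i$ gives
$$|\mathrm{HC}(p)-\mathrm{HC}(U)|\le4b+O(L\eta)\,|\mathrm{HC}(U)|=o_P(\nu^{-1/2}).$$

**Berk–Jones.** Let $X\sim\mathrm{Bin}(n,t)$, and let $\Omega$ be one of the events $\{X\ge i\}$ and $\{X<i\}$. Put $y(t)=-\log P(\Omega)$. Then BJ is the maximum of $y(p_{(i)})$ over $i$ and the two choices of $\Omega$. Differentiation gives
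$$|y'(t)|=\frac{|E[X-nt\mid\Omega]|}{t(1-t)} .$$

For $|\zeta|\le1$ we have $\log Ee^{\zeta(X-nt)}\le\zeta^2nt(1-t)$. Jensen's inequality therefore gives
$$\zeta E[X-nt\mid\Omega]\le y+\zeta^2nt(1-t).$$
Take $|\zeta|=\min\{1,\sqrt{\nu/(nt(1-t))}\}$, with either sign. This yields
$$\Big|\frac d{dt}\log(y(t)+\nu)\Big|\le\frac1{t(1-t)}+\sqrt{\frac n{\nu\,t(1-t)}} .$$
By (13), the integral of the right side from $p$ to $u$ is $O(L\eta+b/\sqrt\nu)=o(1/\nu)$. Taking maxima,
$$\mathrm{BJ}(p)+\nu=(1+o(1/\nu))(\mathrm{BJ}(U)+\nu).$$
Since $\mathrm{BJ}(U)=O_P(\nu)$, the difference $\mathrm{BJ}(p)-\mathrm{BJ}(U)$ is $o_P(1)$. ∎

## 7. Proof of Theorem 3

The functions $q\mapsto-\log Q_i(n^{-q})/\log n$ are nonnegative and nondecreasing, and $\gamma$ is continuous. Hence (1) holds uniformly for $q\in[0,1]$.

Every RMD alternative lies in $\mathcal A(n^{-1/2})$. By Theorem 1(a,d), $S^*$ is therefore powerful whenever $D/\sqrt{\log n}\to\infty$. This proves (c1).

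**Part (a).** Choose $q\in[0,1]$ with $\Gamma(q)>0$, and put $t=n^{-q}$. Since $n\varepsilon t=o(\sqrt{nt})$, we have $n(\bar F(t)-t)=b\sqrt{nt}$ with $b=n^{\Gamma(q)+o(1)}$. By Cauchy–Schwarz on $[0,t]$, and because $nt\ge1$,
$$D\ge4n\big(\sqrt{G(t)}-\sqrt t\big)^2\ge\frac{n(\bar F(t)-t)^2}{\bar F(t)}\ge\frac{b^2}{1+b}.$$
This proves (a).

**Part (b).** Since $\max_{[0,1]}\Gamma<0$, there is $\delta>0$ such that, with $b=n^{-\delta}$ and $n$ large,
$$\varepsilon\max_iQ_i(t)\le b\sqrt{(t+1/n)/n}\qquad(0\le t\le1).$$
The right side is concave, so the least concave majorant $\hat Q$ of $\max_iQ_i$ obeys the same bound.

Let $G_1(t)=(1-\varepsilon)t+\varepsilon\hat Q(t)$, with density $g_1$. Bound $(\sqrt{g_1}-1)^2$ by $|g_1-1|$ below $1/n$, and by $(g_1-1)^2$ above $1/n$. Using $\hat Q'(t)\le\hat Q(t)/t$, we obtain
$$n\,d_H^2(g_1,1)\le\varepsilon+\sqrt2\,b+n\varepsilon^2+2b^2\log n\to0 .$$
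So the total variation distance between $G_1^{\otimes n}$ and $P_0$ tends to 0.

Apply the map $y\mapsto F_i^{-1}(G_1(y))$ to coordinate $i$. These maps send $G_1^{\otimes n}$ to $P_F$. Since $F_i\le G_1$ and $G_1$ is strictly increasing, they never decrease a coordinate. They therefore send $P_0$ to a product of super-uniform laws. Total variation does not increase under a map, so $P_F$ is within $o(1)$ of that product. This proves (b).

**Parts (c2) and (c3).** Here $L$, $W'$ and $f_\mu$ refer to $\varepsilon=n^{-\beta}$. Let $q_*$ maximize $\Gamma$ on $[0,1]$, so that $\Gamma(q_*)=0$ and $q_*\ge2\beta-1$. Equality would force $\gamma(q_*)=0$, and hence $\Gamma'(q_*)=1/2$, contradicting maximality. So $q_*\in(2\beta-1,1]$, and we may use it in (12).

**Lemma 3.** Let $\mu$ have mass at most $L$ and be supported on the interval (12). There are i.i.d. RMD alternatives with densities $\tilde f$ such that
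$$n\,d_H^2(\tilde f,f_\mu)\to0,\qquad\sqrt{D(\tilde f)}\ge\sqrt{D(f_\mu)}-o(1).$$

*Proof.* Write $f_\mu=1-c+k$, where
$$k(p)=n^{-1/2}\int(e^{-s/2}+e^{s/2})\mathbf 1\{p\le t(s)\}\,d\mu(s),\qquad c=\int_0^1k=n^{-1/2}\int e^{s/2}d\mu(s).$$
Then $0\le k\le2Ln^{(q_*-1)/2}$ and $c\le L\eta\varepsilon$. Since $\Gamma(q_*)=0$, we also have $c\le\varepsilon n^{-\gamma(q_*)+o(1)}$.

Define a distribution function $Q_0$ by $Q_0(n^{-q})=n^{-\gamma(q)}$ for $q\ge0$. Put $t_0=n^{-q_*}L^{-3}$ and
$$\tilde f=1-\varepsilon+k\mathbf 1_{(t_0,1]}+\varepsilon Q_0'/L+2c'\mathbf 1_{(1/2,1]},$$
where $c'\in[0,\varepsilon]$ makes the integral equal to 1.

*The tail condition.* For fixed $q>0$ and large $n$, the non-null component $\tilde Q$ of $\tilde f$ satisfies
$$n^{-\gamma(q)}/L\le\tilde Q(n^{-q})\le n^{-\gamma(q)}/L+(c/\varepsilon)\mathbf 1\{q\le q_*\}.$$
Since $\gamma$ is nondecreasing, (1) holds.

*The Hellinger distance.* The difference $y=\tilde f-f_\mu$ is the sum of three terms: one bounded in absolute value by $2\varepsilon$, the term $-k\mathbf 1_{(0,t_0]}$, and the term $\varepsilon Q_0'/L$. Since $f_\mu\ge1/2$, we have $(\sqrt{\tilde f}-\sqrt{f_\mu})^2\le2\min(|y|,y^2)$. It suffices to show that $n\int\min(|y_j|,y_j^2)\to0$ for each of the three terms $y_j$.

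The first two terms contribute at most $4n\varepsilon^2$ and $4/L$. For the third, $\Gamma\le0$ on $[0,1]$ gives $\varepsilon Q_0(t)\le\sqrt{t/n}$ for $t\ge1/n$. Also $\gamma'\le\sigma^{-2}$ gives $Q_0'(t)\le\sigma^{-2}Q_0(t)/t$. So the third term contributes at most $1/L$ below $1/n$, and at most $\sigma^{-4}(\log n)/L^2$ above $1/n$. All these bounds tend to 0.

*The signal strength.* Let $\tilde g$ be the slope of the least concave majorant of the distribution function of $\tilde f$. On each interval where the majorant is strictly larger, $\tilde g$ is constant and equals the average of $\tilde f$. Over initial parts of such an interval, the average of $\tilde f$ is smaller. Elsewhere, $\tilde g=\tilde f$ almost everywhere. It follows that $u=\tilde f/\tilde g$ is a super-uniform density, and that $d_H(\tilde f,u)=d_H(\tilde g,1)$.

Since $\sqrt{f_\mu}$ is nonincreasing, Cauchy–Schwarz gives
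$$\int\sqrt{f_\mu u}\le\Big(\int\sqrt{f_\mu}\Big)^{1/2}\Big(\int u\sqrt{f_\mu}\Big)^{1/2}\le\int\sqrt{f_\mu}.$$
Therefore
$$d_H(f_\mu,1)\le d_H(f_\mu,u)\le d_H(f_\mu,\tilde f)+d_H(\tilde g,1).$$
Multiplying by $2\sqrt n$ proves the lemma. ∎

Replacing $f_\mu$ by $\tilde f$ changes the law of the sample by $o(1)$ in total variation. Applying this to the alternative of Section 6 proves (c3).

For (c2), assume $d_n\to\infty$. Use the prior of Section 5 on the interval (12), with $N=\lceil d_n\rceil$ and $\ell=N\sqrt L=o(\log n)$. By (10), $E_0(\Lambda-1)^2\to0$. So some $\mu$ in the support of the prior satisfies $E_{f_\mu}\chi_n\le E_0\chi_n+o(1)$. This $\mu$ has $D\ge(1-o(1))a^2N\ge2d_n$, and Lemma 3 completes the proof. ∎
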